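\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Cartan geometries in Kodaira dimension one]{Holomorphic Cartan geometries on projective manifolds of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

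\section*{Introduction}

A Cartan geometry is a curved version of a homogeneous space $G/H$. Affine, projective and conformal connections are the classical cases. The problem of finding all projective manifolds with a holomorphic Cartan geometry grew out of the work of Kobayashi and Ochiai (\cite{KO}). Biswas and McKay reduced it to manifolds without rational curves (\cite{BM2}). Up to \'etale coverings and products, the known examples of this kind are
\begin{enumerate}
\item abelian varieties,
\item compact quotients of bounded symmetric domains,
\item Kuga fiber spaces, i.e., abelian schemes over such quotients with totally geodesic period map.
\end{enumerate}

The third class entered the subject through Jahnke and Radloff (\cite{JR}, \cite{JR2}). They showed that a projective manifold with a flat projective connection which is not K\"ahler Einstein has Kodaira dimension one. It is covered by an abelian scheme $f:M\to C$ over a curve satisfying the Arakelov equality
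\[2\deg E=\operatorname{rk}E\cdot\deg K_C,\qquad E=f_*\Omega^1_{M/C}.\]
By Viehweg and Zuo (\cite{VZ}), $C$ is then a Shimura curve. Abelian schemes appear again in the structure theorems for flat geometries (\cite{BM3}) and for parabolic geometries (\cite{McK}). Which abelian schemes occur is left open there. McKay conjectures that curvature gives no new manifolds: a Fujiki manifold with a holomorphic Cartan geometry should have a flat one with the same model (\cite{McK}, Conjecture~1).

This article solves the existence problem for good minimal models of Kodaira dimension one, up to \'etale coverings and constant abelian factors. It turns out that there is no condition on the period map at all.

\begin{theorem}\label{main}
Let $M$ be a projective manifold of Kodaira dimension one with $K_M$ semiample. The following are equivalent:
\begin{enumerate}
\item there are a finite \'etale covering $M'\to M$ and an abelian variety $A$ such that $M'\times A$ carries a holomorphic Cartan geometry,
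\item $c_2(M)=0$ in $H^4(M,\mathbb R)$,
\item some finite \'etale covering of $M$ is an abelian scheme over a compact curve of genus at least two.
\end{enumerate}
\end{theorem}

The step from (2) to (3) is due to Iwai, Matsumura and M\"uller (\cite{IM}, \cite{IMM}). The step from (1) to (2) adapts arguments of \cite{JR} and \cite{BM1}. Theorem~\ref{main} is proved in section~\ref{abs}. Its main content is the following construction.

\begin{theorem}\label{exist}
Let $f:M\to C$ be any abelian scheme over a compact curve of genus at least two. Assume that $\deg E$ is even, as it is after an \'etale base change of degree two. Then for every complex torus $A$ of sufficiently large dimension, $M\times A$ carries a holomorphic Cartan geometry modelled on a homogeneous variety of a linear algebraic group.
\end{theorem}

This applies, for instance, to the Jacobians of a Kodaira fibration and to the universal family over any smooth complete curve in a Siegel modular variety of level at least three. Flat geometries do restrict the period map, and we obtain:

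\begin{corollary}\label{noflat}
There are aspherical projective manifolds $X$ with a holomorphic Cartan geometry such that no finite \'etale covering of $X$ carries a flat holomorphic Cartan geometry, whatever the model.
\end{corollary}

So McKay's conjecture fails even in the absence of rational curves, and the list above is far from complete.

We indicate the construction. Write $C=\HH/\Gamma$, where $\HH\subset\PP_1$ is the upper half plane. In the examples of Jahnke and Radloff the periods are linear functions on $\HH$, so the lattice translations belong to an algebraic group. In general the periods are transcendental. We show that every vector bundle on $C$ is a direct summand of a bundle which extends equivariantly to a very positive bundle on $\PP_1$. This allows us to replace the periods by osculating polynomials. The remaining summands are then enlarged to a trivial bundle, which becomes the tangent bundle of $A$.

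The model depends on $M$ and its group is not reductive, so nothing is claimed about parabolic geometries. We do not determine the least possible dimension of $A$. Products give examples of every positive Kodaira dimension, but we give no classification beyond Kodaira dimension one.

\medskip
\noindent{\bf Notations.} Bundles, maps and connections are holomorphic. For $C$ of genus at least two we fix a lift $\Gamma\subset Sl_2(\mathbb R)$ of $\pi_1(C)$. Then $\sO_{\PP_1}(-1)$ descends to a line bundle $L$ on $C$ with $L^2=K_C$. A representation of $\Gamma$ is identified with its flat bundle. Slopes on $C$ are normalised by $\mu(L)=1$. Thus $H^1(C,V)=0$ if $\mu_{\min}(V)>2$. Recall that $\mu_{\min}$ is additive in tensor products. The bundle of $j$--jets of $V$ is $J^j(V)$.

\section{Holomorphic Cartan geometries}

Let $G$ be a complex Lie group and $H$ a closed complex subgroup.

\begin{definition}
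A Cartan geometry on $X$ with model $G/H$ consists of a principal $G$--bundle $\mathcal P$ with a connection $\nabla$ and a section $\sigma$ of $\mathcal P/H\to X$ whose covariant derivative
\[\nabla\sigma:T_X\lra\sigma^*T_{(\mathcal P/H)/X}\]
is an isomorphism. It is flat if $\nabla$ is flat.
\end{definition}

Restricting the connection form to the $H$--subbundle given by $\sigma$, one recovers the Cartan connection in the usual sense (\cite{McK}, \S3). Cartan geometries pass to \'etale coverings and to products, and every torus has one. We need two consequences of the definition.

1.) $T_X$ is a quotient of the bundle $\operatorname{ad}\mathcal P$, which has a connection.

2.) A flat geometry has a development $\tilde X\to G/H$, which is a local isomorphism from the universal covering. Pulling back the vector fields of $\mathfrak g$ gives a finite dimensional $\pi_1(X)$--stable Lie algebra of vector fields on $\tilde X$ which spans every tangent space.

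\section{Torus fibrations}

\begin{proposition}\label{ctwo}
Let $X$ be a projective manifold of Kodaira dimension one with $K_X$ semiample. If $T_X$ is a quotient of a bundle $\mathcal A$ with a connection, then $c_2(X)=0$ in $H^4(X,\mathbb R)$.
\end{proposition}

A bundle is called numerically flat if it is nef with $c_1=0$. Such a bundle is an iterated extension of unitary flat bundles, and its nonzero sections have no zeros (\cite{DPS}, 1.16 and 1.18).

\begin{lemma}\label{nflat}
In the situation of Proposition~\ref{ctwo}, let $Z$ be a projective manifold with $c_1(Z)=0$ and let $u:Z\to X$ map into a fiber of the Iitaka fibration. Then $u^*T_X$ is numerically flat.
\end{lemma}

\begin{proof}
We argue as in \cite{Bi}. Since $\Omega^1_Z$ is semistable of degree zero, the connection preserves the maximal destabilising subsheaf of $u^*\mathcal A$. This subsheaf therefore has degree zero. So $u^*\mathcal A$ is semistable with vanishing Chern classes, hence numerically flat (\cite{Si}, Theorem~2). Its quotient $u^*T_X$ is nef and has $c_1=0$.
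\end{proof}

\begin{proof}[Proof of Proposition~\ref{ctwo}]
There are no rational curves in $X$. Indeed, along a nonconstant map $\PP_1\to X$ the bundle $\mathcal A$ is trivial. So $T_X$ is spanned there and contains $T_{\PP_1}$, which is impossible for $K_X$ nef.

Let $X\to C_0$ be the Iitaka fibration. A smooth fiber has an \'etale covering by the product of an abelian variety and a simply connected manifold $Z$ with $c_1=0$ (\cite{Be}). By Lemma~\ref{nflat}, $T_X$ pulls back to a trivial bundle on $Z$. Then $\Omega^1_Z$ is spanned, so $Z$ is a point.

Hence, over the function field of some finite covering $C'\to C_0$, the generic fiber is covered by an abelian variety with semistable reduction. By Mumford's construction in the form of \cite{Ku}, this abelian variety has a regular projective model $X'\to C'$ with the following properties. It is an abelian scheme over the points of good reduction, and all components of the other fibers are uniruled. The rational map $u:X'\dashrightarrow X$ is a morphism, because $X$ has no rational curves. For the same reason it contracts every uniruled component. But for $D$ ample on $X$, the class $(u^*D)^{\dim X-1}$ has positive degree on every fiber. So $X'\to C'$ is an abelian scheme. On each fiber $u^*D$ is nef and big, hence ample, and $u$ is finite there.

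We conclude as in \cite{JR}, \S2. A nonzero vector field on a fiber gives a nonzero section of $u^*T_X$ on that fiber. This section has no zeros by Lemma~\ref{nflat}. Thus $T_{X'/C'}$ is a subbundle of corank one of $u^*T_X$. Both $T_{X'/C'}$ and $c_1(u^*T_X)$ come from the curve $C'$. Therefore $u^*c_2(X)=0$, and $u^*$ is injective on real cohomology.
\end{proof}

\section{Abelian schemes}\label{abs}

Let $f:M\to C$ be an abelian scheme over a compact curve of genus at least two. Then $M=E^*/\Lambda$, where $\Lambda$ is a local system of sections of $E^*$. Let $\VV$ be its $\CC$--span inside the sheaf of sections of $E^*$. This is again a local system. The flat bundle $\sH=\VV\otimes\sO_C$ sits in an exact sequence
\begin{equation}\label{hodge}
0\lra\sK\lra\sH\stackrel{\pi}{\lra}E^*\lra0.
\end{equation}
Over $\HH$ we regard $\VV$ as a vector space. The period map is $z\mapsto\sK_z\in Gr(\VV)$.

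\begin{proposition}\label{flat}
If $M$ carries a flat Cartan geometry, then the image of the period map lies in an algebraic subvariety of $Gr(\VV)$ of dimension at most one.
\end{proposition}

\begin{proof}
Let $\mathfrak k$ be the Lie algebra from section~1 on $\tilde M=\HH\times\CC^g$, with coordinates $(z,w)$. We view $\VV$ as an abelian Lie algebra of vertical vector fields. Let $t_v$ be the translation by $v\in\Lambda\otimes\mathbb R$.

We first show $[\VV,\mathfrak k]\subset\mathfrak k$. Let $0\ne\xi\in\mathfrak k$ be a generalised eigenvector of $\Lambda$ with character $\chi$. The forms $dz,dw_i$ generate a finite dimensional unipotent $\Lambda$--module. So the coefficients of $\xi$ are generalised eigenfunctions with character $\chi$. On a fiber $\CC^g$, a nonzero eigenfunction trivialises a flat line bundle on the torus, so it is a multiple of $e^{l_z}$ for a unique linear form $l_z$. A generalised eigenfunction divided by $e^{l_z}$ has polynomial growth. Hence on each fiber where $\xi\neq0$, its coefficients are $e^{l_z}$ times polynomials of bounded degree.

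The restriction of $l_z$ to $\Lambda$ is one of the countably many logarithms of $\chi$. So one logarithm $l:\Lambda\otimes\mathbb R\to\CC$ is complex linear on uncountably many fibers. This is an analytic condition on $z$, so it holds on all fibers, and $l_z=l$. It follows that $e^{-l(v)}t_v^*\xi$ is a polynomial in $v$. Its values on $\Lambda$ lie in $\mathfrak k$, hence all its values do. Differentiating gives $[v,\xi]\in\mathfrak k$.

Replacing $\mathfrak k$ by $\mathfrak k+\VV$, we may assume $\VV\subset\mathfrak k$. Suppose that $\mathfrak k'=[\mathfrak k,\mathfrak k]$ is vertical. Then $dz(\xi)$ depends only on $z$ for each $\xi\in\mathfrak k$, and $\mathfrak k$ projects onto a nonzero abelian $\Gamma$--stable algebra of vector fields on $\HH$. Such an algebra is a line. It gives a nonzero section of $T_C$ twisted by a flat line bundle, which is absurd. So $\mathfrak k'$ is not vertical at some point $x$.

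Let $\mathfrak k_x$ consist of the fields vanishing at $x$. Then $\mathfrak k_x\cap\VV=\sK_{z(x)}$. Being a derived algebra, $\operatorname{ad}\mathfrak k'$ is the Lie algebra of a connected algebraic subgroup of $Gl(\mathfrak k)$ (\cite{Bo}, 7.9). Let $O$ be the orbit of $\mathfrak k_x$ under this group. Near $\mathfrak k_x$, it consists of the $\mathfrak k_y$ with $y$ in the local leaf of $\mathfrak k'$ through $x$. So the rational map $\mathfrak b\mapsto\mathfrak b\cap\VV$ on the irreducible variety $O$ has rank at most one. Its image contains $\sK_z$ for $z$ in an open subset of $\HH$. The closure of the image is the required subvariety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Proposition~\ref{ctwo} gives $c_2(M'\times A)=0$, hence (2). Assume (2). Then $3c_2(M)=c_1(M)^2=0$. By \cite{IMM}, Theorem~1.2, a minimal projective manifold of Kodaira dimension one with $3c_2=c_1^2$ satisfies (3). Finally, (3) implies (1) by Theorem~\ref{exist}, which is proved in the next two sections.
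\end{proof}

\begin{proof}[Proof of Corollary~\ref{noflat}]
Let $g\ge2$. The boundary of the Satake compactification of the Siegel modular variety of genus $g$ and level three has codimension $g$. So a general complete intersection curve $C$ misses it. By the Lefschetz theorem, the universal family $M\to C$ has Zariski dense monodromy in $Sp_{2g}$. After an \'etale base change, Theorem~\ref{exist} gives a Cartan geometry on some $X=M\times A$. This manifold is aspherical.

Multiplication by integers shows that every finite \'etale covering of $X$ is dominated by $X\times_CC'$ for some finite \'etale $C'\to C$. The Zariski closure of the period image of this abelian scheme is stable under $Sp_{2g}$. It is therefore the Lagrangian Grassmannian, of dimension at least three. By Proposition~\ref{flat} there is no flat geometry.
\end{proof}

\section{Polynomial vector bundles}

\subsection{Definition and extensions}
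A \emph{polynomial bundle} is a bundle $F$ on $C$ together with a $\Gamma$--equivariant bundle $\hat F$ on $\PP_1$ such that $F=(\hat F|_{\HH})/\Gamma$. Subbundles, maps and extensions are called polynomial if they come from equivariant ones on $\PP_1$. The Harder--Narasimhan filtration of $\hat F$ is $\Gamma$--stable, with quotients $\sO(a)\otimes U_a$ for representations $U_a$ of $\Gamma$. We call the integers $a$ the \emph{weights} and the $U_a$ the \emph{multiplicities} of $F$. So $F$ is filtered by the bundles $L^{-a}\otimes U_a$, and $\deg L$ divides $\deg F$.

Let $R(F)$ be the flat bundle with fiber $H^0(\PP_1,\hat F)$, and let $ev:R(F)\to F$ be the evaluation. Let $R_j(F)$ be the subbundle whose fiber at $z$ consists of the sections vanishing to order at least $j$ at $z$. Then $\nabla R_j\subset R_{j-1}\otimes K_C$, and $R_j(F)$ is filtered by the bundles
\begin{equation}\label{gr}
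L^{2i-a}\otimes U_a,\qquad j\le i\le a.
\end{equation}
If all weights are at least $j\geq0$, there is an exact sequence
\begin{equation}\label{jet}
0\lra R_{j+1}(F)\lra R(F)\lra J^j(F)\lra0.
\end{equation}
The first lemma is a form of Eichler's theory of periods (\cite{Ei}).

\begin{lemma}\label{eich}
Let $F',F''$ be polynomial. Assume that $V=\Hom(F'',F')$ has weights $a\ge0$, with multiplicities $U_a$. Then the classes of polynomial extensions of $F''$ by $F'$ contain a subspace of $H^1(C,V)$ of codimension at most $\sum_ah^1(L^{a+2}\otimes U_a)$.
\end{lemma}

\begin{proof}
Let $V_0\subset V$ be the local system of sections coming from $H^0(\PP_1,\hat V)$. A class in $H^1(C,V_0)$ is given by a cocycle $\Gamma\to H^0(\PP_1,\hat V)$. This defines a triangular action of $\Gamma$ on $\hat F'\oplus\hat F''$, hence a polynomial extension. By Bol's identity, $(d/dz)^{a+1}$ is a well defined map $L^{-a}\to L^{a+2}$. It is surjective, and its kernel consists of the polynomials of degree at most $a$. So the sheaf $V/V_0$ is filtered by the $L^{a+2}\otimes U_a$. The cohomology sequence gives the bound.
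\end{proof}

\begin{lemma}\label{compl}
Let $F=V\oplus W$ be polynomial, the splitting being only holomorphic. Let $W\subset\sO^p$ be a subbundle of corank one with $\deg W=-t\deg L$, $t\in\mathbb Z$. Assume $a+t\ge0$ and $a+t+\mu_{\min}(U_a)>0$ for all weights $a$ of $F$. Then $V\oplus\sO^p$ has a polynomial structure for which $F$ is a polynomial subbundle.
\end{lemma}

\begin{proof}
The quotient $(V\oplus\sO^p)/F$ is $L^t$ times a flat line bundle. By Lemma~\ref{eich} all its extensions by $F$ are polynomial.
\end{proof}

If $W^*$ is spanned by some space of sections, then $\operatorname{rk}W+1$ general members of that space span it. This is how we obtain embeddings $W\subset\sO^p$ of corank one.

\subsection{Direct summands}
The whole construction rests on the next proposition.

\begin{proposition}\label{key}
Let $\sE$ be any vector bundle on $C$ and $c\ge0$ an integer. For all $N\gg0$ there is a polynomial bundle $F$ with weights $N$ and $2N-c$ such that
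\begin{enumerate}
\item $F\simeq\sE\oplus W$ holomorphically, with $W^*$ spanned,
\item $\mu_{\min}(U_a)\ge a-2N+c$ for both weights $a$.
\end{enumerate}
\end{proposition}

Note that $\deg W\to-\infty$ as $N\to\infty$. Condition (2) implies
\begin{equation}\label{slope}
a+\mu_{\min}(U_a)\ge0,\qquad \mu_{\min}(L^{2i-a}\otimes U_a)\ge c-2(N-i).
\end{equation}

\begin{proof}
The flat bundle $R(L^{-1})$ is an extension of $L^{-1}$ by $L$. As in Lemma~\ref{eich}, $H^1(\Gamma,R(L^{-1}))$ maps onto $H^1(C,L^{-1})\neq0$. So there is a flat extension $V$ of $\sO$ by $R(L^{-1})$ such that $Q_0=V/L$ is a nonsplit extension of $\sO$ by $L^{-1}$. Then $\mu_{\max}(Q_0)<0$, and hence $\mu_{\min}(Q_0)=-\tau$ with $0<\tau<1$.

Embed $\sE$ as a subbundle in $(L^s)^{\oplus r}$ for some $s,r>0$. Put
\[U=(\Sym^{N+s}V)^{\oplus r},\qquad F''=L^{-N}\otimes U,\qquad b=2N-c.\]
The flat bundle $U$ is filtered by the bundles $(L^{N+s-j}\otimes\Sym^jQ_0)^{\oplus r}$. Thus $\mu_{\min}(U)\ge-\tau(N+s)\ge c-N$ for $N\gg0$. The term $j=0$ makes $\sE$ a subbundle of $F''$. Let $Q=F''/\sE$.

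By Serre duality,
\[h^1(L^{b-N+2}\otimes U^*)=h^0(L^{c-N}\otimes U)\le r\sum_{j=0}^{s+c}h^0(L^{s+c-j}\otimes\Sym^jQ_0)=:d.\]
The number $d$ does not depend on $N$. By Lemma~\ref{eich} there is a subspace $Z\subset H^1(Q^*\otimes L^{-b})$ of codimension at most $d$ whose elements pull back to polynomial extensions of $F''$ by $L^{-b}$. Form the universal extension
\[0\lra L^{-b}\otimes Z^*\lra W\lra Q\lra0,\]
and let $F$ be its pull back to $F''$. Then $F$ is polynomial with multiplicities $U_N=U$ and $U_b=Z^*$, so (2) holds. Moreover, $F$ is an extension of $W$ by $\sE$.

Fix $e$, independent of $N$, such that $\sE\otimes L^e$ and all $L^e(-x)$, $x\in C$, are spanned. We claim that $H^1(W^*\otimes L^{-e})=0$ for $N\gg0$. Since $H^1(L^{b-e})=0$, it suffices to show that the product map
\[Z\otimes H^0(L^{b-e})\lra H^1(Q^*\otimes L^{-e})\]
is onto. Otherwise some $0\ne q\in H^0(Q\otimes L^{e+2})$ annihilates the image. Then multiplication by $q$ embeds $H^0(L^{b-e})$ into the annihilator of $Z$, which has dimension at most $d$. This is impossible for $N\gg0$.

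The bundles $\sE$ and $\sO(-x)$ are quotients of sums of copies of $L^{-e}$. So the claim gives $H^1(W^*\otimes\sE)=0$ and $H^1(W^*(-x))=0$ for all $x$. This proves (1).
\end{proof}

A section of a polynomial bundle $\sN$ need not lift to $R(\sN)$. It does after multiplication by a suitable constant vector:

\begin{corollary}\label{delta}
Let $\sN$ be polynomial. There are a polynomial bundle $D$, which is holomorphically trivial on $C$, and a section $0\ne\delta\in H^0(C,D)$ with the following property. For every $\nu\in H^0(C,\sN)$, the section $\delta\otimes\nu$ lifts to $H^0(C,R(D\otimes\sN))$.
\end{corollary}

\begin{proof}
Choose an integer $q\ge0$ such that the weights of $\sN$ lie in $[-q,q]$ and its multiplicities have $\mu_{\min}\ge-q$. Proposition~\ref{key} for $\sE=\sO$ and $c=4q+1$ gives $F_0=\sO\delta\oplus W$. By Lemma~\ref{compl} and \eqref{slope}, $F_0$ is a polynomial subbundle of some $D=\sO\delta\oplus\sO^p$.

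The weights of $F_0\otimes\sN$ are at least $N-q$. By \eqref{gr} and \eqref{slope},
\[\mu_{\min}\big(R_{N-q+1}(F_0\otimes\sN)\big)\ge c-2(q-1)-2q=3.\]
So by \eqref{jet} the $(N-q)$--jet of $\delta\otimes\nu$ lifts to a section of $R(F_0\otimes\sN)\subset R(D\otimes\sN)$.
\end{proof}

\section{Non--flat examples}

We now prove Theorem~\ref{exist}, keeping the notation of \eqref{hodge}. The geometry will be built from the following data.
\begin{enumerate}
\item A linear algebraic group $G$ acting on a smooth irreducible variety $Y$, a surjection $G\to Sl_2(\CC)$ and an equivariant submersion $Y\to\PP_1$. Further, a lift of $\Gamma$ to $G$ and a $\Gamma$--equivariant section $\sigma:\HH\to Y$. We write $\mathcal G$ for the flat bundle on $C$ with fiber $\ker(\mathfrak g\to\mathfrak{sl}_2)$, and $T_\sigma$ for the bundle on $C$ given by $\sigma^*T_{Y/\PP_1}$. Evaluation at $\sigma$ is a map $\mathcal G\to T_\sigma$.
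\item A flat subbundle $R\subset\mathcal G$ of abelian subalgebras and a bundle map $\Phi:\sH\to R$. For local sections $k$ of $\sK$ we require that $\Phi(k)$ vanishes at $\sigma$ and that $\nabla(\Phi k)=\Phi(\nabla k)$.
\item Sections $\phi_1,\dots,\phi_n\in H^0(C,\mathcal G)$ commuting with $R$, such that $\Phi$ and the $\phi_j$ induce an isomorphism $E^*\oplus\sO^n\simeq T_\sigma$.
\end{enumerate}
Neither $\Phi$ nor the $\phi_j$ are assumed to be parallel, and the $\phi_j$ need not commute with each other. This is where the curvature comes from. We first construct the geometry from the data, and then the data from $M$.

\subsection{Construction of the geometry}

\begin{proposition}\label{glue}
Given (1)--(3), $M\times A$ carries a Cartan geometry for every torus $A$ of dimension $n$. The model is an open $G$--orbit in $Y$.
\end{proposition}

\begin{proof}
By (3) and the surjectivity of $G\to Sl_2$, each point of $\sigma(\HH)$ has an open orbit. As $Y$ is irreducible, there is only one open orbit $G/H$. Let $(\mathcal P_0,\nabla)$ be the pull back to $X=M\times A$ of the flat $G$--bundle given by $\Gamma\to G$. Then $\sigma$ is a section of $\mathcal P_0/H$. We twist $\mathcal P_0$ by the $\sK$--torsor $\sH/\Lambda\to M$, a variant of the universal vector extension (\cite{MM}). Pull backs to $X$ are omitted from the notation.

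Cover $X$ by small open sets $X_i$. On $X_i$ choose a section $w_i$ of $\sH$ such that $\pi(w_i)$ represents the point of $M=E^*/\Lambda$ at which it is evaluated. On overlaps there is a unique decomposition
\[w_i-w_j=k_{ij}+\lambda_{ij},\qquad k_{ij}\in\sK,\quad\lambda_{ij}\in\Lambda.\]
The $k_{ij}$ form a cocycle, and $\nabla\lambda_{ij}=0$. So $g_{ij}=\exp\Phi(k_{ij})$ is a cocycle of automorphisms of $\mathcal P_0$. It fixes $\sigma$ by (2).

Let $t_1,\dots,t_n$ be linear coordinates on $A$. On $X_i$ put
\[\nabla_i=\nabla+\Phi(\nabla w_i)+\sum_s\phi_s\,dt_s.\]
As $R$ is abelian and commutes with the $\phi_s$, condition (2) gives
\[g_{ij}^{-1}\nabla_j\,g_{ij}=\nabla_j+\nabla(\Phi k_{ij})=\nabla_j+\Phi(\nabla w_i-\nabla w_j)=\nabla_i.\]
Regluing $\mathcal P_0$ by the $g_{ij}$ therefore gives a $G$--bundle $\mathcal P$ with a connection and a section $\sigma$ of $\mathcal P/H$.

On $T_{X/C}=E^*\oplus\sO^n$, the derivative $\nabla_i\sigma$ is the isomorphism onto $T_\sigma$ from (3). On the quotient $T_C$ it induces the differential of $\HH\subset\PP_1$. Hence it is an isomorphism.
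\end{proof}

\subsection{Osculating the periods}

\begin{lemma}\label{osc}
Let $F=E^*\oplus W$ be given by Proposition~\ref{key}, with first $c$ and then $N$ sufficiently large. Then there is a bundle map $\Phi:\sH\to R(F)$ such that $ev\circ\Phi=\pi$ and $\nabla(\Phi k)=\Phi(\nabla k)$ for local sections $k$ of $\sK$.
\end{lemma}

\begin{proof}
Let $P:\sH^*\to\sK^*\otimes K_C$ be the connection followed by restriction to $\sK$. A differential operator extends to tensor products with any flat bundle. In these terms the second condition reads $P\Phi=0$.

\emph{Right inverses of $P$.} Taking jets of the sections in $\VV$ defines bundle maps $\iota_j:\sH\to J^j(E^*)$. Nonzero elements of $\VV$ are nonzero sections of $E^*$, and $C$ is compact. So $\iota_q$ is injective on every fiber for some $q\ge1$. In a flat frame of $\sH$, the operator $s\mapsto\iota_q(s)-j^q(\pi s)$ involves only derivatives of the coefficients of $s$. It is therefore of the form $\Theta\nabla$, where $\Theta$ is a differential operator of order less than $q$. On $\sK$ we have $\Theta\nabla=\iota_q$.

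Thus every retraction $r:J^q(E^*)\to\sK$ of $\iota_q|_{\sK}$ gives a left inverse $r\Theta$ of $\nabla|_{\sK}$. Since $P$ is the transpose of $-\nabla|_{\sK}$, we get a right inverse $I_r$ of $P$, of order less than $q$. Holomorphic retractions exist locally. We also fix a global meromorphic retraction $r$, and an effective divisor $\Delta$ supported on its poles such that $I_rP$ maps $\sH^*(-\Delta)$ to $\sH^*$. None of this depends on $F$.

\emph{Solving the equation.} Write $R_j=R_j(F)$. By \eqref{gr} and \eqref{slope}, $\mu_{\min}(R_j)\ge c-2q$ for $j\ge N-q$. Choose $c$ so large that
\[H^1(\sH^*\otimes R_{N+1})=0,\qquad H^1(\sH^*(-\Delta)\otimes R_{N-q})=0,\]
and let $N>2q$. By \eqref{jet} and the first vanishing, $\iota_N:\sH\to J^N(E^*)\subset J^N(F)$ lifts to $\Phi_0:\sH\to R(F)$. For $v\in\VV$, the value of $\Phi_0(v)$ at $x$ is a polynomial section which differs from $v(z)$ by $O((z-x)^{N+1})$. Differentiating in $x$ shows that $P\Phi_0$ has values in $R_N$.

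Near the support of $\Delta$ take a holomorphic retraction $r'$ and put $\Psi'=I_{r'}P\Phi_0$. An operator of order $l$ lowers the index of $R_j$ by at most $l$, so $\Psi'$ has values in $R_{N-q}$. By the second vanishing there is $\Psi\in H^0(C,\sH^*\otimes R_{N-q})$ congruent to $\Psi'$ modulo $\Delta$. Put
\[\Phi_1=\Phi_0-\Psi,\qquad\Phi=\Phi_1-I_rP\Phi_1.\]
Near $\Delta$ we have $P\Phi_1=P(\Psi'-\Psi)$, so $\Phi$ is holomorphic. Clearly $P\Phi=0$. Finally, $\Phi-\Phi_0$ has values in $R_{N-2q}\subset R_1$, whence $ev\circ\Phi=\pi$.
\end{proof}

\subsection{From $M$ to the model}
We must enlarge $F$ to $E^*\oplus\sO^n$ and span $\sO^n$ by sections of $\mathcal G$. Since $\deg L$ need not divide $\deg E$, polynomial bundles alone do not suffice. An auxiliary map $C\to\PP_1$ corrects the degree.

\subsubsection{Choice of bundles}
As $\deg E$ is even, there is a nonconstant map $h=[h_1:h_2]:C\to\PP_1$ such that $\ell=h^*\sO(-1)$ satisfies
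\[2\deg\ell\equiv\deg E^*\pmod{\deg L}.\]
Let $m\ge3$ be a multiple of $\deg L$. Put $S=\ell^{\oplus m}$, and let $S\to\sO$, $u\mapsto\bar u$, be given by $(h_1,h_2,0,\dots,0)$. The kernel is
\[S_0=\ell^2\oplus\ell^{\oplus(m-2)}.\]

The extension $0\to S_0\to S\to\sO\to0$ has a polynomial structure. To see this, take a subbundle $S_1=(L^{-s})^{\oplus(m-2)}$ of $S_0$ with $s\gg0$. The line bundle $S_0/S_1$ has large degree, divisible by $\deg L$. By Lemma~\ref{eich}, $S_0$ is a polynomial extension of $S_0/S_1$ by $S_1$. Since $H^1(S_0/S_1)=0$, the class of $S$ in $H^1(S_0)$ comes from $H^1(S_1)$. There every class is polynomial, again by Lemma~\ref{eich}.

Now take $F=E^*\oplus W$ and $\Phi$ from Lemma~\ref{osc}. The degree of $W\oplus\ell^2$ is divisible by $\deg L$ and tends to $-\infty$ with $N$. Embed $W\oplus\ell^2\subset\sO^p$ with corank one, using general elements of $H^0(W^*)\oplus h^*H^0(\sO(2))$. Then the map $\ell^2\to\sO^p$ is a pull back under $h$. For $N\gg0$, Lemma~\ref{compl} gives a polynomial inclusion
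\[F\oplus S_0\subset B:=E^*\oplus\ell^{\oplus(m-2)}\oplus\sO^p.\]

\subsubsection{The variety $Y_1$}
Let $Y_1\to\PP_1$ have as fiber over $z$ the set of
\[(x,y,w,b)\in\hat S_z^{\oplus2}\times\hat S_z^{\oplus m}\times\hat S_{0,z}^{\oplus2}\times\hat B_z\quad\text{with}\quad\bar x=(\bar x_1,\bar x_2)\ne0,\]
modulo
\[(x,y,w,b)\sim(tx,\,ty,\,t(w+\bar xv),\,b-v),\qquad t\in\CC^*,\ v\in\hat S_{0,z}.\]
Where $\bar x_i\neq0$ we can normalise to $\bar x_i=1$, $w_i=0$. So $Y_1$ is a bundle of affine spaces over $\PP_1\times\PP_1$. The group $\Gamma$ acts on it. So do $Gl_2$, on the pairs $x$ and $w$ simultaneously, and $Gl_m$, on $y$.

On the fiber over $z$ we also have the transformations
\begin{itemize}
\item[(a)] $x\mapsto x+\alpha(y)$, for $\alpha\in\Hom(\hat S^{\oplus m},\hat S_0^{\oplus2})_z$,
\item[(b)] $w\mapsto w+\beta(y)$, for $\beta\in\Hom(\hat S^{\oplus m},\hat S_0^{\oplus2})_z$,
\item[(c)] $(w,b)\mapsto(w+\bar xu-\bar ux,\ b+b')$, for $(u,b')\in\hat B'_z$.
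\end{itemize}
Here $\hat B'=(\hat S\oplus\hat B)/\{(v,-v):v\in\hat S_0\}$. The commutator of (a) and (c) is of type (b), with $\beta=\pm\bar u\alpha$. All other commutators are trivial. So the infinitesimal transformations form an equivariant bundle of two step nilpotent Lie algebras
\[\hat\sN=\Hom(\hat S^{\oplus m},\hat S_0^{\oplus2})^{\oplus2}\oplus\hat B',\]
normalised by $Gl_2\times Gl_m$. The translations of $b$ by $\hat F\subset\hat B\subset\hat B'$ commute with $\hat\sN$ and with $Gl_2\times Gl_m$.

\subsubsection{The section}
A local generator of $\ell$ gives a frame $e_1,\dots,e_m$ of $S$. Put
\[x=(e_1,e_2),\quad y=(e_1,\dots,e_m),\quad w=0,\quad b=0.\]
The resulting point of $Y_1$ does not depend on the generator. This defines an equivariant section $\sigma_1:\HH\to Y_1$.

\begin{lemma}\label{tangent}
We have $T_{\sigma_1}=E^*\oplus\sO^{n_1}$. The first summand is the isomorphic image of $E^*\subset F\subset\sN$. The second has a basis consisting of images of elements of $\mathfrak{gl}_2\oplus\mathfrak{gl}_m\oplus H^0(C,\sN)$.
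\end{lemma}

\begin{proof}
Since $w=0$ along $\sigma_1$,
\[T_{\sigma_1}=\frac{\ell^{-1}\otimes S^{\oplus(m+2)}}{\sO}\ \oplus\ \frac{(\ell^{-1}\otimes S_0^{\oplus2})\oplus B}{S_0}.\]
The first term is trivial. Its $y$--directions are spanned by $\mathfrak{gl}_m$. The $x$--directions along $e_1,e_2$ are spanned by $\mathfrak{gl}_2$, and those along $e_3,\dots,e_m$ by constant matrices $\alpha$ in (a).

In the second term, the summand $\ell^{\oplus(m-2)}$ of $S_0$ cancels that of $B$. What remains is
\[E^*\oplus\sO^{2(m-2)}\oplus T',\qquad T'=(\ell^{\oplus2}\oplus\sO^p)/\ell^2.\]
Constant matrices $\beta$ in (b) span $\sO^{2(m-2)}$. The bundle $T'$ is an extension of $\ell^{\oplus2}/\ell^2=\sO$ by $\sO^p$. It is pulled back from $\PP_1$ under $h$, hence trivial.

It remains to lift the sections of $T'$ to $\sN$. For $u=u_1e_1+u_2e_2$ we have
\[\bar xu-\bar ux=(u_2,-u_1)\cdot(\bar e_1e_2-\bar e_2e_1),\]
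and the last factor generates $\ell^2\subset S_0$. So (c) maps the first two summands of $S$ isomorphically onto $\ell^{-1}\otimes(\ell^2)^{\oplus2}=\ell^{\oplus2}$. Hence it maps the summand $(\ell^{\oplus2}\oplus\sO^p)/\ell^2$ of $B'$ isomorphically onto $T'$.
\end{proof}

\subsubsection{The group}
Apply Corollary~\ref{delta} to $\sN$ to obtain $D$ and $\delta$. Let $d=\operatorname{rk}D$ and
\[Y=Y_1\times_{\PP_1}(\hat D^*)^{\oplus d}.\]
A point of the second factor is a tuple $\epsilon=(\epsilon_1,\dots,\epsilon_d)$ of linear forms on $\hat D_z$. For $\eta\in H^0(\PP_1,\hat D\otimes\hat\sN)$, the contraction $\epsilon_i(\eta)$ is a vector field on $Y$ in the direction of $Y_1$. The bracket of two such fields is of type (b), with coefficients quadratic in $\epsilon$, and it commutes with all of them. So these fields and the translations by $H^0(\PP_1,\hat F)$ generate a finite dimensional two step nilpotent Lie algebra. It integrates, by (a)--(c), to a unipotent group $G_u$ acting on $Y$.

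The automorphisms of $\hat S\oplus\hat B\oplus\hat D$ covering elements of $Sl_2(\CC)$ form a linear algebraic group over $Sl_2(\CC)$. Let $\bar\Gamma$ be the Zariski closure of $\Gamma$ in it. It maps onto $Sl_2(\CC)$ and preserves all the polynomial subbundles and maps used above. So it acts on $Y$ and normalises $G_u$. The same holds for $Gl_2\times Gl_m\times Gl_d$, the last factor acting on $\epsilon$. Put
\[G=(\bar\Gamma\times Gl_2\times Gl_m\times Gl_d)\ltimes G_u.\]

\begin{proof}[Proof of Theorem~\ref{exist}]
Choose a global frame $\epsilon$ of $D^*$ on $C$ with $\epsilon_1(\delta)=1$, and put $\sigma=(\sigma_1,\epsilon)$. Together with $G$ and $Y$, this gives (1). The bundle $R=R(F)$ and the map $\Phi$ of Lemma~\ref{osc} give (2).

By Lemma~\ref{tangent},
\[T_\sigma=E^*\oplus\sO^{n_1}\oplus(D^*)^{\oplus d},\]
and $\Phi$ induces the inclusion of $E^*$. The last summand is trivial, with a basis given by $\mathfrak{gl}_d$. For $\nu\in H^0(C,\sN)$ let $\eta\in H^0(C,R(D\otimes\sN))$ lift $\delta\otimes\nu$. Then $\epsilon_1(\eta)$ is a section of $\mathcal G$ with the same image in $T_\sigma$ as $\nu$. Hence a basis of $\sO^{n_1}\oplus(D^*)^{\oplus d}$ lifts to sections $\phi_1,\dots,\phi_n$ of $\mathcal G$, formed from the $\epsilon_1(\eta)$ and from constants in $\mathfrak{gl}_2\oplus\mathfrak{gl}_m\oplus\mathfrak{gl}_d$. All of these commute with $R$. This gives (3).

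Proposition~\ref{glue} now applies if $\dim A=n$. For larger $\dim A$, multiply $Y$ and $G$ by the vector group $\CC^{\dim A-n}$ and add its translations to the $\phi_j$.
\end{proof}

\begin{thebibliography}{IMM}
\bibitem[Be]{Be} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983).
\bibitem[Bi]{Bi} I. Biswas, Vector bundles with holomorphic connection over a projective manifold with tangent bundle of nonnegative degree, Proc. Amer. Math. Soc. 126 (1998).
\bibitem[BM1]{BM1} I. Biswas, B. McKay, Holomorphic Cartan geometries and Calabi--Yau manifolds, J. Geom. Phys. 60 (2010).
\bibitem[BM2]{BM2} I. Biswas, B. McKay, Holomorphic Cartan geometries and rational curves, Complex Manifolds 3 (2016).
\bibitem[BM3]{BM3} I. Biswas, B. McKay, Locally homogeneous holomorphic geometric structures on projective varieties, SIGMA 20 (2024), 030.
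\bibitem[Bo]{Bo} A. Borel, Linear algebraic groups, second edition, Springer 1991.
\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. 3 (1994).
\bibitem[Ei]{Ei} M. Eichler, Eine Verallgemeinerung der Abelschen Integrale, Math. Z. 67 (1957).
\bibitem[IM]{IM} M. Iwai, S. Matsumura, Abundance theorem for minimal compact K\"ahler manifolds with vanishing second Chern class, arXiv:2205.10613.
\bibitem[IMM]{IMM} M. Iwai, S. Matsumura, N. M\"uller, Minimal projective varieties satisfying Miyaoka's equality, arXiv:2404.07568.
\bibitem[JR]{JR} P. Jahnke, I. Radloff, Holomorphic normal projective connections on projective manifolds, arXiv:0903.4571.
\bibitem[JR2]{JR2} P. Jahnke, I. Radloff, Projective uniformization, extremal Chern classes and quaternionic Shimura curves, Math. Ann. 363 (2015).
\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, Holomorphic projective structures on compact complex surfaces, Math. Ann. 249 (1980).
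\bibitem[Ku]{Ku} K. K\"unnemann, Projective regular models for abelian varieties, semistable reduction, and the height pairing, Duke Math. J. 95 (1998).
\bibitem[MM]{MM} B. Mazur, W. Messing, Universal extensions and one dimensional crystalline cohomology, Lecture Notes in Math. 370, Springer 1974.
\bibitem[McK]{McK} B. McKay, Holomorphic parabolic geometries on smooth projective varieties, arXiv:2507.15691.
\bibitem[Si]{Si} C. Simpson, Higgs bundles and local systems, Publ. Math. IH\'ES 75 (1992).
\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, A characterization of certain Shimura curves in the moduli stack of abelian varieties, J. Differential Geom. 66 (2004).
\end{thebibliography}
\end{document}
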